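\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{custom}{}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\scrA}{\mathscr A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\partial}
\DeclareMathOperator{\ch}{Char}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Characteristic Varieties of Muirhead's System]{Characteristic Varieties of Muirhead's System\\ for ${}_1F_1$ of a Matrix Argument}
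\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C70, 14F10 (primary), 32C38, 34M35 (secondary)}
\keywords{Hypergeometric function, characteristic variety, Weyl closure, monodromy}

\begin{abstract}
In this article, we determine the characteristic varieties of Muirhead's ideal for ${}_1F_1$ of a matrix argument and of its Weyl closure, in every dimension and for all complex parameters. This proves a conjecture of G\"orlach, Lehn, and Sattelberger whenever ${}_1F_1$ is defined. Beyond that range, the conjectured formula fails exactly on an explicit discrete set of parameters in each odd dimension.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The confluent hypergeometric function ${}_1F_1(a;c)$ of an $(m\times m)$-matrix is a basic object of multivariate statistics, where it describes the largest eigenvalue of a Wishart matrix. By a theorem of Muirhead~\cite{Mui70}, it is annihilated, as a function of the eigenvalues $x_1,\dots,x_m$, by the operators
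\begin{equation}\label{eq:intro}
g_i=x_i\di_i^2+(c-x_i)\di_i+\frac12\sum_{j\ne i}\frac{x_j}{x_i-x_j}(\di_i-\di_j)-a,\qquad i=1,\dots,m.
\end{equation}
The \emph{Muirhead ideal} $I_m$ is the left ideal of the Weyl algebra $D_m$ generated by the operators $P_i=\prod_{j\neq i}(x_i-x_j)\cdot g_i$. We write $W(I_m)$ for its Weyl closure. The main theorem of G\"orlach, Lehn, and Sattelberger \cite[Theorem~5.1]{GLS21} identifies the singular locus of both ideals with the arrangement
\[
\scrA=\{\delta=0\},\qquad \delta=\prod_i x_i\prod_{i<j}(x_i-x_j).
\]

In this article, we compute the two characteristic varieties themselves. Let $J=J_0|J_1\dots J_k$ be a partition of $[m]=\{1,\dots,m\}$ into a possibly empty block $J_0$ and unordered nonempty blocks $J_1,\dots,J_k$. The number of such partitions is the Bell number $B_{m+1}$. They index the flats
\[
Z_J=\{x\in\C^m\mid x_i=0\text{ for }i\in J_0,\ \ x_i=x_j\text{ for } i,j\text{ in the same block}\}
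\]
of $\scrA$. With $\xi_S=\sum_{i\in S}\xi_i$, the conormal bundle of $Z_J$ is
\[
C_J=\{(x,\xi)\mid x\in Z_J,\ \ \xi_{J_\ell}=0\text{ for all }\ell\geq1\}.
\]
Conjecture~6.2 of~\cite{GLS21} predicts that $\ch(W(I_m))$ is the union of all the $C_J$. Here and below, characteristic varieties carry their reduced structure. Our main result decides this for every value of the parameters.

\begin{custom}[Theorem~\ref{thm:W}]
Let $m\geq1$ and $a,c\in\C$. Then
\[
\ch(W(I_m))=\bigcup_J C_J,
\]
unless $m$ is odd and both $a$ and $c-a$ lie in $\frac{m-1}{4}-\N$. In that case, exactly the $m!!$ components with $|J_0|=1$ and $|J_1|=\dots=|J_k|=2$ have to be omitted.
\end{custom}

Here $0\in\N$. In the exceptional case, $c\in\frac{m-1}2-\N$, and such values of $c$ are excluded in the definition of ${}_1F_1(a;c)$, see \cite[(4.1)]{GLS21}. So the conjecture is true whenever the function is defined, and for all parameters if $m$ is even.

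The answer for $I_m$ does not depend on the parameters. Put
\[
\widetilde C_J=\{(x,\xi)\mid x\in Z_J,\ \ \xi_{J_\ell}=0\text{ for all }\ell\geq1\text{ with }|J_\ell|\leq3\}.
\]

\begin{custom}[Theorem~\ref{thm:I}]
For all $m\geq 1$ and $a,c\in\C$, we have $\ch(I_m)=\bigcup_J\widetilde C_J$. The irreducible components are the $\widetilde C_J$ with $|J_0|\leq3$ and $|J_\ell|\leq7$ for all $\ell\geq 1$. In particular, $\dim\ch(I_m)=m+\lfloor m/4\rfloor$, and $I_m$ is holonomic if and only if $m\leq3$.
\end{custom}

The proofs also cover the system for ${}_0F_1$, see Corollary~\ref{cor:problems}.

\subsection*{Related work}
Hashiguchi, Numata, Takayama, and Takemura~\cite{HNTT13} computed the commutators of the $g_i$ and deduced that the holonomic rank is $2^m$. A parallel result for ${}_2F_1$ is due to Ibukiyama, Kuzumaki, and Ochiai~\cite{IKO12}. Kondo showed that holonomicity fails for $m=4$, see \cite[Section~6]{HTT18}, and Noro~\cite{Nor16} studied equations for the restrictions of ${}_1F_1$ to diagonals.

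To our knowledge, the best previous results on the characteristic varieties are those of~\cite{GLS21}. The lower bound there consists of the $C_J$ with $Z_J$ of codimension at most one. The upper bound is the analogue of $\bigcup_J\widetilde C_J$ with $2$ in place of $3$. That paper also reports computer calculations for $m\leq4$.

Several of our tools have predecessors. Initial forms at points of $\scrA$ are used in \cite[Section~5]{GLS21}, and a difference $x_i-x_j$ is added to $I_4$ in \cite[Example~6.6]{GLS21}. The periods in Section~\ref{sec:models} are one-dimensional cases of the Selberg-type integrals of Kaneko~\cite{Kan93}. Lemma~\ref{lem:fusion} adapts the fusion of two points in the null-state equations of conformal field theory, as studied by Flores and Kleban~\cite{FK15}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and shows that the system has regular singularities along $\scrA$. In Section~\ref{sec:models}, we rescale the system at a point and construct solutions of the limit. Section~\ref{sec:W} treats the Weyl closure. Section~\ref{sec:I} treats $I_m$ and closes with examples. Appendix~\ref{sec:app} contains the one case of Theorem~\ref{thm:W} that rescaling does not decide.

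\section{The Weyl algebra and the Muirhead connection}\label{sec:prelim}
In this section, we collect the facts about $D$-modules that we need and apply them to Muirhead's operators.

\subsection{Ideals and symbols}
Let $R_m=\C(x)\langle\di_1,\dots,\di_m\rangle$. The Weyl closure of a left ideal $I\subseteq D_m$ is $W(I)=R_mI\cap D_m$. The principal symbol of an operator $P$ is denoted by $\sigma(P)$, and $\ch(I)\subseteq T^*\C^m$ is the zero set of all $\sigma(P)$ with $P\in I$. Its irreducible components are coisotropic~\cite{Gab81}. In particular, a component on which $x_i-x_j$ vanishes is invariant under the translations $\xi\mapsto\xi+t(e_i-e_j)$.

We put $\di_S=\sum_{i\in S}\di_i$. A point has \emph{type} $J$, or is a \emph{general point} of $Z_J$, if $Z_J$ is the smallest flat containing it. A block $J_\ell$ with $\ell\geq1$ is \emph{small} if $|J_\ell|\leq3$ and \emph{large} otherwise. The block $J_0$ is neither small nor large.

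The following is a standard criterion for involutive systems, cf.~\cite[Section~2.2]{Kas03}, with a central parameter $\eps$.

\begin{lemma}\label{lem:involutive}
Let $\mathcal R$ be a localization of $\C[\eps,x]$. Let $G_1,\dots,G_r\in\mathcal R\langle\di\rangle$ have orders $d_1,\dots,d_r$ and generate the left ideal $\mathcal J$. Assume that $\sigma(G_1),\dots,\sigma(G_r),\eps$ is a regular sequence in $\mathcal R[\xi]$, and that each $[G_i,G_j]$ is an $\mathcal R$-linear combination of those $G_k$ with $d_k<d_i+d_j$. Then the $\sigma(G_i)$ generate the ideal of symbols of $\mathcal J$, and $\eps P\in\mathcal J$ implies $P\in\mathcal J$.
\end{lemma}
\begin{proof}
Write a nonzero $P\in\mathcal J$ as $\sum Q_iG_i$ with $N=\max(\ord Q_i+d_i)$ minimal. If $N>\ord P$, the symbols of degree $N-d_i$ of the $Q_i$ form a syzygy of the $\sigma(G_i)$. They therefore equal $\sum_jq_{ij}\sigma(G_j)$ for a skew-symmetric matrix $(q_{ij})$ of homogeneous elements. For a skew-symmetric lift $(Q_{ij})$, the identity
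\[
P=\sum_i\Big(Q_i-\sum_jQ_{ij}G_j\Big)G_i+\sum_{i<j}Q_{ij}[G_j,G_i]
\]
gives a representation with smaller $N$. Hence $N=\ord P$, which proves the first claim. The associated graded module of $\mathcal R\langle\di\rangle/\mathcal J$ then has no $\eps$-torsion, and the second claim follows.
\end{proof}

\subsection{The Muirhead connection}
We enlarge~\eqref{eq:intro} to a family that is stable under rescaling. From now on, $P_i$ and $I_m$ are formed from
\begin{equation}\label{eq:g}
g_i=x_i\di_i^2+(c-bx_i)\di_i+\frac12\sum_{j\ne i}\frac{x_j}{x_i-x_j}(\di_i-\di_j)-a
\end{equation}
with parameters $(a,b,c)\in\C^3$. The system for ${}_1F_1$ has $b=1$, and that for ${}_0F_1$ has $(a,b)=(1,0)$. With $\theta_i=x_i\di_i$ and
\[
\rho\coloneqq\frac{m+1}2-c,
\]
we have
\begin{equation}\label{eq:theta}
x_ig_i=\theta_i(\theta_i-\rho)+\frac12\sum_{j\neq i}\frac{x_i}{x_i-x_j}(\theta_i-\theta_j)-x_i(b\theta_i+a).
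\end{equation}
By \cite[Lemma~1]{HNTT13},
\begin{equation}\label{eq:comm}
[g_i,g_j]=-\frac12\,\frac{x_i+x_j}{(x_i-x_j)^2}\,(g_i-g_j).
\end{equation}
This is stated there for $b=1$. It follows for $b\neq0$ by rescaling $x$, and for $b=0$ by continuity. As in \cite[Theorem~2]{HNTT13}, or by Lemma~\ref{lem:involutive}, the module
\[
\mathcal M\coloneqq D_m[\delta^{-1}]\Big/\sum_iD_m[\delta^{-1}]g_i
\]
is free of rank $2^m$ over $\C[x][\delta^{-1}]$, with the square-free monomials in $\di$ as a basis. It is thus an integrable meromorphic connection, hence a holonomic $D_m$-module, and it embeds into $R_m/R_mI_m$. Consequently,
\begin{equation}\label{eq:embed}
W(I_m)=D_m\cap\sum_iD_m[\delta^{-1}]g_i\qquad\text{and}\qquad D_m/W(I_m)\subseteq\mathcal M.
\end{equation}
By a \emph{solution}, we mean a possibly multivalued holomorphic solution of the $g_i$ away from $\scrA$. For a hyperplane $H\subseteq\scrA$, we denote by $T_H$ the monodromy along a small loop around a general point of $H$. It is well defined up to conjugacy.

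\subsection{Regularity}
We use the following theorem of Deligne, see \cite[Th\'eor\`eme~II.4.1]{Del70} and \cite[Theorem~5.2.24]{HTT08}. Suppose that an integrable meromorphic connection has a regular singularity on the transversal discs through general points of each component of its polar divisor. Then it is regular along the whole divisor, which need not have normal crossings. Its solutions have moderate growth, and its analytic de Rham complex is $Rj_*L$ up to shift. Here $j$ is the inclusion of the complement of the divisor, and $L$ is the local system of horizontal sections.

\begin{lemma}\label{lem:regular}
The connection $\mathcal M^{\rm an}$ on $\C^m$ is regular along $\scrA$.
\end{lemma}
\begin{proof}
Work near a general point of a hyperplane $\{y=0\}\subseteq\scrA$, with $y$ linear, and put $\vartheta_i=y\di_i$. The commutators of the $\vartheta_i$ are linear combinations of the $\vartheta_i$. Moreover, $y^2x_i^{-1}g_i-\vartheta_i^2$ has degree at most one in the $\vartheta_j$, with holomorphic coefficients. Hence the square-free monomials in the $\vartheta_j$ span a lattice that is stable under all $y\di_i$. So the connection has at most a simple pole on transversal discs, and Deligne's theorem applies.
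\end{proof}

\section{Local models of the Muirhead system}\label{sec:models}
In this section, we relate the fiber of the characteristic variety over a point to a limit system at that point, and we solve the limit system explicitly.

\subsection{Rescaling at a point}
Let $p$ be a point of type $J$, and let $n=|J_0|$. Define
\[
G_i\coloneqq\begin{cases}\eps\, g_i(p+\eps x,\eps^{-1}\di)&\text{if }i\in J_0,\\ \eps^2g_i(p+\eps x,\eps^{-1}\di)&\text{if }i\notin J_0.\end{cases}
\]
These operators have limits $G_i^0$ at $\eps=0$. To describe them, put
\[
h_i^S\coloneqq\di_i^2+\frac12\sum_{j\in S\setminus\{i\}}\frac{1}{x_i-x_j}(\di_i-\di_j)\qquad\text{for }i\in S\subseteq[m].
\]
Let $g_i^\circ$ be the operators~\eqref{eq:g} in the $n$ variables indexed by $J_0$, with parameters $(0,0,c-\frac{m-n}2)$. They have the same value of $\rho$ as the $g_i$. From~\eqref{eq:g}, we read off
\begin{equation}\label{eq:limit}
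G_i^0=g_i^\circ+\frac12\sum_{\ell\geq1}\di_{J_\ell}\quad(i\in J_0),\qquad G_i^0=p_i\,h_i^{J_\ell}\quad(i\in J_\ell,\ \ell\geq1).
\end{equation}

\begin{lemma}\label{lem:rescale}
Let $p$ be a point of type $J$.
\begin{enumerate}
\item If $v$ is a local holomorphic solution of $G_1^0,\dots,G_m^0$, then $\sigma(P)(p,\di)\,v=0$ for all $P\in W(I_m)$.
\item Let $\Delta$ be the product of the differences $x_i-x_j$ inside $J_0$ and inside the small blocks. Let $v$ be an element of a $D_m[\Delta^{-1}]$-module. Assume that $v$ is killed by the $G_i^0$ with $i$ outside the large blocks, and by all differences $x_i-x_j$ inside the large blocks. Then $\sigma(P)(p,\di)\,v=0$ for all $P\in I_m$.
\item If $H\subseteq\scrA$ is a hyperplane through $p$, the rank of $T_H-1$ on the solutions of the $g_i$ is at least its rank on the solutions of the $G_i^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $P\in D_m$ of order $N$, the operator $P^\eps=\eps^NP(p+\eps x,\eps^{-1}\di)$ is polynomial in $\eps$, and $P^0=\sigma(P)(p,\di)$. Let $\mathcal R'$ be obtained from $\C[\eps,x]$ by inverting $y(p+\eps x)$ for all linear factors $y$ of $\delta$ with $y(p)\neq0$.

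(1) Let $\mathcal R$ be obtained from $\mathcal R'$ by inverting the linear factors of $\delta$ that vanish at $p$. Let $\mathcal J\subseteq\mathcal R\langle\di\rangle$ be generated by $G_1,\dots,G_m$. After the substitution, the factor in~\eqref{eq:comm} has a simple pole in $\eps$ if $i,j\in J_0$, a double pole if $i,j\in J_\ell$ with $\ell\geq1$, and no pole otherwise. Hence $[G_i,G_j]\in\mathcal RG_i+\mathcal RG_j$. The symbol of $G_i$ is a unit times $\xi_i^2$, so Lemma~\ref{lem:involutive} applies. If $P\in W(I_m)$, then $\eps^kP^\eps\in\mathcal J$ for some $k$ by~\eqref{eq:embed}, and therefore $P^\eps\in\mathcal J$. Setting $\eps=0$ gives the claim.

(2) Let $S$ be a large block and $i\in S$. A coefficient of a term of order $r$ in $P_i$ vanishes to order at least $r+1$ where the $x_j$, $j\in S$, coincide. Moving the coefficients to the right, we obtain
\begin{equation}\label{eq:large}
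P_i\in\sum_{j,j'\in S}D_m\,(x_j-x_{j'}).
\end{equation}
Now take $\mathcal R=\mathcal R'[\Delta^{-1}]$. Let $\mathcal J$ be generated by the $G_i$ with $i$ outside the large blocks, together with a basis of the differences inside each large block. In suitable linear coordinates and up to units, the symbols of these generators and $\eps$ are monomials in disjoint sets of variables. So they form a regular sequence. The condition on commutators follows as in~(1), using also
\[
[g_i,x_j-x_{j'}]=-\frac{x_i}{2(x_i-x_j)(x_i-x_{j'})}\,(x_j-x_{j'})\qquad(i\neq j,j').
\]
If $P\in I_m$, then $\eps^kP^\eps\in\mathcal J$ for some $k$ by~\eqref{eq:large}, and we conclude as before.

(3) By the proof of~(1), the $G_i$ define a connection on a trivial bundle of rank $2^m$. Along a fixed small loop around a general point of $H$, it depends holomorphically on $\eps$ near $0$. For small $\eps\neq0$, its monodromy along this loop is conjugate to $T_H$ for the $g_i$. The claim follows from the lower semicontinuity of the rank.
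\end{proof}

\subsection{Solutions of the local models}
We call a function, or an element of a $D$-module, \emph{free} if no nonzero operator with constant coefficients annihilates it. For example, $x^\alpha$ is free if no $\alpha_i$ lies in $\N$.

For $n\geq2$, $\rho\in\N$, and $0<x_1<\dots<x_n$, consider the hyperelliptic period
\[
\psi_\rho(x_1,\dots,x_n)\coloneqq\oint\frac{t^\rho\,dt}{\sqrt{t(t-x_1)\cdots(t-x_n)}},
\]
where the contour encircles the segment $[x_1,x_2]$ and no other branch point.

\begin{lemma}\label{lem:period}
Near $x_1=0$, we have $\psi_\rho=A+x_1^\rho A'\log x_1$, where $A,A'$ are holomorphic and $A'|_{x_1=0}$ is a nonzero constant multiple of $\prod_{j\geq2}x_j^{-1/2}$. Moreover, $\psi_\rho$ is free.
\end{lemma}
\begin{proof}
As $x_1\to0$, the cycle around $[0,x_1]$ vanishes, and it meets the contour once on the hyperelliptic curve. By the Picard--Lefschetz formula, a turn around $x_1=0$ adds to $\psi_\rho$ a nonzero multiple of
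\[
x_1^\rho\int_0^1s^{\rho-1/2}(1-s)^{-1/2}\prod_{j\geq2}(x_j-sx_1)^{-1/2}\,ds.
\]
This gives the expansion with $A$ single-valued. Since $\psi_\rho=O(|\log x_1|)$ in sectors, $A$ is holomorphic.

Suppose that $0\neq r\in\C[\di]$ kills $\psi_\rho$. After multiplying $r$ by a power of $\di_1$, we may assume that its leading term in $\di_1$ is $r_k(\di_2,\dots,\di_n)\di_1^k$ with $k>\rho$. The coefficient of $x_1^{\rho-k}$ in $r\psi_\rho$ is then a nonzero multiple of $r_k\prod_{j\geq2}x_j^{-1/2}\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:models}
\leavevmode
\begin{enumerate}
\item For every nonempty $S$, the operators $h_i^S$, $i\in S$, have a common solution $v_S$ whose annihilator in $\C[\di_i\mid i\in S]$ is generated by $\di_S$.
\item The operators $g_i^\circ$ in $n\geq1$ variables have a free solution, unless $n=1$ and $\rho\in\N_{>0}$. For $n\geq2$ and $\rho\in\N$, the period $\psi_\rho$ is such a solution.
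\end{enumerate}
\end{lemma}
\begin{proof}
The function $\prod_j(t-x_j)^{-1/2}$ satisfies the Euler--Poisson--Darboux equations $(\di_i-\di_j)f=2(x_i-x_j)\di_i\di_jf$. So do its integrals over cycles against functions of $t$. For any solution $f$ of these equations in the relevant variables,
\begin{equation}\label{eq:EPD}
h_i^Sf=\di_i\di_Sf,\qquad g_i^\circ f=\Big(\sum_j\theta_j+\frac{n+1}2-\rho\Big)\di_if.
\end{equation}

(1) Label $S$ as $\{0,\dots,s\}$. We take $v_S=1$ for $s=0$ and $v_S=\log(x_1-x_0)$ for $s=1$. For $s\geq2$, we take
\[
v_S=\psi_0(x_1-x_0,\dots,x_s-x_0)=\oint\prod_{j=0}^s(t-x_j)^{-1/2}\,dt.
\]
These functions satisfy the Euler--Poisson--Darboux equations and are killed by $\di_S$. They are solutions by~\eqref{eq:EPD}, and they are free as functions of the differences $x_j-x_0$.

(2) If $\rho\notin\N$, then $\prod_ix_i^\rho$ is a free solution by~\eqref{eq:theta}. For $n=1$ and $\rho=0$, take $\log x_1$. For $n\geq2$ and $\rho\in\N$, the function $\di_i\psi_\rho$ is homogeneous of degree $\rho-\frac{n+1}2$. So $\psi_\rho$ is a solution by~\eqref{eq:EPD}, and it is free by Lemma~\ref{lem:period}.
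\end{proof}

\section{Characteristic variety of the Weyl closure}\label{sec:W}
In this section, we prove our main result for the family~\eqref{eq:g}.

\begin{definition}
The parameters are \emph{exceptional} if $m$ is odd, $\rho\in\N_{>0}$, and
\[
\prod_{j=0}^{\rho-1}\Big(a+\Big(j-\frac{m-1}4\Big)b\Big)=0.
\]
A partition $J$ is a \emph{matching} if $|J_0|=1$ and $|J_\ell|=2$ for all $\ell\geq1$.
\end{definition}

For odd $m$, there are $m!!=m(m-2)\cdots1$ matchings. The numbers $a-\frac{m-1}4$ and $c-a-\frac{m-1}4$ add up to $1-\rho$. Hence, for $b=1$ and odd $m$, the parameters are exceptional if and only if both numbers lie in $-\N$.

\begin{thm}\label{thm:W}
If the parameters are not exceptional, then $\ch(W(I_m))$ is the union of all $B_{m+1}$ spaces $C_J$. If they are exceptional, it is the union of those $C_J$ for which $J$ is not a matching.
\end{thm}

\begin{prop}\label{prop:Wupper}
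For all parameters, $\ch(W(I_m))\subseteq\bigcup_JC_J$.
\end{prop}
\begin{proof}
By~\eqref{eq:embed}, it is enough to bound the characteristic variety of $\mathcal M$. For a holonomic module, the characteristic variety is the microsupport of the solution complex \cite[Theorem~11.3.3]{KS90}, or equivalently of its dual, the de Rham complex. By Lemma~\ref{lem:regular}, the latter is $Rj_*L$ up to shift, for a local system $L$ on $\C^m\setminus\scrA$.

Near a point $p$ of type $J$, the pair $(\C^m,\scrA)$ is a product with a ball in $Z_J$ as one factor. Thus $Rj_*L$ is locally an inverse image under $\C^m\to\C^m/Z_J$. Its microsupport over $p$ therefore lies in $C_J$ by \cite[Proposition~5.4.5]{KS90}.
\end{proof}

\begin{prop}\label{prop:Wlower}
If $|J_0|\neq1$ or $\rho\notin\N_{>0}$, then $C_J\subseteq\ch(W(I_m))$.
\end{prop}
\begin{proof}
Let $p$ have type $J$. Let $v_0$ be a free solution of the $g_i^\circ$, with $v_0=1$ if $J_0$ is empty, and put $v=v_0v_{J_1}\cdots v_{J_k}$. By~\eqref{eq:limit} and Lemma~\ref{lem:models}, all $G_i^0$ kill $v$. The factors of $v$ involve disjoint sets of variables, so $\C[\di]v$ is the tensor product of the cyclic modules that they generate. The annihilator of $v$ in $\C[\di]$ is therefore $(\di_{J_1},\dots,\di_{J_k})$. By Lemma~\ref{lem:rescale}(1), every $P\in W(I_m)$ satisfies $\sigma(P)(p,\xi)\in(\xi_{J_1},\dots,\xi_{J_k})$. Since the points of type $J$ are dense in $Z_J$, the claim follows.
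\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Each component of $\ch(W(I_m))$ has dimension at least $m$. By Proposition~\ref{prop:Wupper}, it is one of the $C_J$. For $\rho\notin\N_{>0}$, which includes all parameters for which ${}_1F_1$ is defined, Proposition~\ref{prop:Wlower} finishes the proof. For $\rho\in\N_{>0}$, only the partitions with $|J_0|=1$ remain. They are settled by Proposition~\ref{prop:special}.
\end{proof}

\begin{remark}
The partition of a hyperplane of $\scrA$ is a matching only if $m=1$. For $m\geq2$, we thus recover \cite[Theorem~5.1]{GLS21}. For $m=1$, the assertion of that theorem about the Weyl closure requires non-exceptional parameters. For instance, if $a=c=0$ and $b=1$, then $W(I_1)$ contains $\di^2-\di$ and has no singular point.
\end{remark}

\section{Characteristic variety of the ideal \texorpdfstring{$I_m$}{Im}}\label{sec:I}
In this section, we determine what changes when one does not pass to the Weyl closure.

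\begin{thm}\label{thm:I}
For all parameters, $\ch(I_m)=\bigcup_J\widetilde C_J$. The irreducible components are the $\widetilde C_J$ with $|J_0|\leq3$ and $|J_\ell|\leq7$ for all $\ell\geq1$. In particular, $\dim\ch(I_m)=m+\lfloor m/4\rfloor$, and $I_m$ is holonomic if and only if $m\leq3$.
\end{thm}

\subsection{The lower bound}

\begin{prop}\label{prop:Ilower}
For all parameters and all $J$, we have $\widetilde C_J\subseteq\ch(I_m)$.
\end{prop}
\begin{proof}
Let $p$ have type $J$. Choose $\lambda_\ell\in\C$ arbitrarily for the large blocks, put $\lambda_\ell=0$ for the small ones, and let $\lambda=\frac12\sum_\ell\lambda_\ell$. For each block, we choose an element $v_\ell$ of a module over the differential operators in the variables of that block.

If $J_\ell$ is small, let $v_\ell=v_{J_\ell}$. If $J_\ell$ is large, let $v_\ell$ be the class of $1$ modulo the left ideal generated by $\di_{J_\ell}-\lambda_\ell$ and the differences $x_i-x_j$ inside $J_\ell$. In both cases, the operators with constant coefficients that kill $v_\ell$ are the multiples of $\di_{J_\ell}-\lambda_\ell$.

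If $n=|J_0|\geq1$, invert the differences inside $J_0$, and let $v_0$ be the class of $1$ modulo the operators $g_i^\circ+\lambda$. We claim that $v_0$ is free. For $n=1$, the symbol of every operator killing $v_0$ is divisible by $x$. For $n\geq2$, an operator in $\C[\di]$ killing $v_0$ lies in $W(I_n)$ for the parameters $(-\lambda,0,c-\frac{m-n}2)$. Its symbol vanishes on $T_0^*\C^n$ by Proposition~\ref{prop:Wlower}, so the operator is zero.

By~\eqref{eq:limit}, the tensor product of the $v_\ell$ satisfies the hypotheses of Lemma~\ref{lem:rescale}(2). Its annihilator in $\C[\di]$ is generated by the $\di_{J_\ell}-\lambda_\ell$ with $\ell\geq1$. Hence, for $P\in I_m$, the polynomial $\sigma(P)(p,\xi)$ vanishes wherever $\xi_{J_\ell}=\lambda_\ell$ for all $\ell\geq1$. Varying $p$ and the $\lambda_\ell$ gives the claim.
\end{proof}

\subsection{The upper bound}
Fix $S\subseteq[m]$ with $1\le n=|S|\leq3$. We write $h_i=h_i^S$ and $\Delta_i=\prod_{j\in S\setminus\{i\}}(x_i-x_j)$. Let $\fa$ be the ideal of functions generated by the differences inside $S$. Since $n\leq3$, the $\Delta_i$ generate $\fa^{n-1}$.

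Let $\mathcal E\subseteq D_m$ be the subalgebra generated by these differences and the $\di_i$ with $i\in S$. It is graded by $\deg\di_i=1$ and $\deg(x_i-x_j)=-1$, and $\di_S$ is central in it. Let $\mathcal K\subseteq\mathcal E$ be the left ideal generated by the $\Delta_ih_i$, which are homogeneous of degree $3-n$.

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item The ideal $\mathcal K$ contains a power of $\di_S$.
\item Let $U\subseteq\C^m$ be an affine open set, and let $\mathcal I\subseteq D(U)$ be a left ideal. Assume that $\mathcal I$ contains $\Delta_i(h_i+L_i)$ for all $i\in S$, where $L_i\in D(U)$ has order at most one. Then $\xi_S$ vanishes on $\ch(\mathcal I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We label $S=[n]$ and use induction on $n$. The case $n=1$ is clear.

\emph{Step 1: Points outside $V(\fa)$.} At such a point, $S$ splits into smaller sets $S'$ of indices with equal coordinates. After shrinking $U$, the hypothesis of~(2) holds for each $S'$. By induction, all $\xi_{S'}$, and hence $\xi_S$, vanish on the fiber of $\ch(\mathcal I)$ over this point.

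\emph{Step 2: Proof of (1).} For $n=2$, as in \cite[Proposition~6.3]{GLS21}, we have
\[
\di_2^2\Delta_1h_1+\di_1^2\Delta_2h_2=-\tfrac12(\di_1+\di_2)^3.
\]
Let $n=3$. By Step~1, the restriction of $D_3/D_3\mathcal K$ to $\C^3\setminus V(\fa)$ is holonomic, so its endomorphism algebra is finite-dimensional. Right multiplication by $\di_S$ is an endomorphism. Hence $\fa^k\chi(\di_S)\subseteq D_3\mathcal K$ for some $k$ and some nonzero polynomial $\chi$. By homogeneity, we may take $\chi$ to be a monomial. Also $D_3\mathcal K\cap\mathcal E=\mathcal K$, because $D_3=\bigoplus_jx_1^j\mathcal E$. It follows that
\[
\mathcal N\coloneqq\mathcal E/\big(\mathcal K+\mathcal E(\di_S-1)\big),
\]
which is a module over $\mathcal E/(\di_S-1)\cong D_2$, is supported at the origin.

Suppose that $\mathcal N\neq0$. By Kashiwara's equivalence \cite[Theorem~1.6.1]{HTT08}, it surjects onto the simple module supported at the origin. This module is $\C[\xi_1,\xi_2,\xi_3]/(\xi_S-1)$, where $\di_i$ acts as $\xi_i$ and $x_i-x_j$ acts as $\di/\di\xi_j-\di/\di\xi_i$. The image of $1$ is a nonzero polynomial killed by $\Delta_1h_1$. In the coordinates $s=\xi_1$ and $t=(\xi_2-\xi_3)/2$, this operator is
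\[
\big(\di_s^2-\tfrac14\di_t^2\big)\circ s^2-\tfrac12\di_s\circ(3s-1)+\tfrac12\di_t\circ t.
\]
It maps $s^it^j$ to
\[
\Big((i+1)\big(i+\tfrac12\big)+\tfrac{j+1}2\Big)s^it^j+\tfrac i2\,s^{i-1}t^j-\tfrac{j(j-1)}4\,s^{i+2}t^{j-2}.
\]
For the lexicographic order on $(j,i)$, it is triangular with positive diagonal, and hence injective. This contradiction shows that $\mathcal N=0$.

Thus $1=(1-\di_S)v$ for some $v$ in the graded module $\mathcal E/\mathcal K$. Comparing degrees, the component of $v$ in degree $j\geq0$ is the class of $\di_S^j$. It vanishes for large $j$, which proves~(1).

\emph{Step 3: Proof of (2).} Filter $D(U)$ by
\[
F_d=\sum_\beta\fa^{\max(0,|\beta|-d)}\di^\beta,\qquad d\in\Z.
\]
Then $F_dF_{d'}\subseteq F_{d+d'}$, $\Delta_ih_i\in F_{3-n}$, and $\Delta_iL_i\in F_{2-n}$. By~(1), we can write $\di_S^N=\sum Q_i\Delta_ih_i$ with $Q_i\in\mathcal E$ homogeneous of degree $N+n-3$. Put $\Pi=\prod_{i\in S}\di_i^2$. For $k=0$, we have found in $\mathcal I$ an operator of the form
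\begin{equation}\label{eq:reduce}
\Pi^k\di_S^N+R,\qquad R\in F_{d-1},\quad d=2nk+N.
\end{equation}
Suppose that $R$ has order $d+j$ with $j\geq1$. The coefficients of $\sigma(R)$ lie in $\fa^{j+1}=\fa^{j+2-n}\cdot(\Delta_1,\dots,\Delta_n)$. Hence $\sigma(\Pi R)=\sum_iq_i\Delta_i\xi_i^2$, where $q_i$ is homogeneous of degree $d+j+2n-2$ in $\xi$, with coefficients in $\fa^{j+2-n}$. Lift $q_i$ to $Q_i'\in F_{d+3n-4}$. Multiply~\eqref{eq:reduce} by $\Pi$ on the left and subtract
\[
\sum_iQ_i'\Delta_i(h_i+L_i)\in\mathcal I\cap F_{d+2n-1}.
\]
The result has the form~\eqref{eq:reduce} with $k+1$ in place of $k$ and with smaller $j$. After finitely many steps, $\ord R\leq d$. The symbol of~\eqref{eq:reduce} is then congruent to $\xi_S^N\prod_{i\in S}\xi_i^{2k}$ modulo $\fa$.

By Step~1, it remains to consider a component of $\ch(\mathcal I)$ that lies over $V(\fa)$. It is invariant under the translations $\xi\mapsto\xi+t(e_i-e_j)$ with $i,j\in S$. If it contained a point with $\xi_S\neq0$, it would contain one with $\xi_i=\xi_S/n\neq0$ for all $i\in S$. The symbol just constructed does not vanish there, a contradiction.
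\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Let $p$ have type $J$, and let $S$ be a small block. Since
\begin{equation}\label{eq:partial}
\frac{x_j}{x_i(x_i-x_j)}=\frac1{x_i-x_j}-\frac1{x_i},
\end{equation}
each $P_i$ with $i\in S$ is, near $p$, a unit times an operator $\Delta_i(h_i+L_i)$ as in Lemma~\ref{lem:small}(2). So the fiber of $\ch(I_m)$ over $p$ lies in $\widetilde C_J$. Together with Proposition~\ref{prop:Ilower}, this proves the first assertion.

We have $\widetilde C_J\subseteq\widetilde C_{J'}$ if and only if $Z_J\subseteq Z_{J'}$ and every small block of $J'$ is a small block of $J$. This means that $J'$ arises from $J$ by splitting large blocks into large blocks and by splitting large blocks off $J_0$. A nontrivial such splitting exists exactly when $|J_0|\geq4$ or some $|J_\ell|\geq8$. Finally, $\dim\widetilde C_J-m$ is the number of large blocks of $J$.
\end{proof}

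\subsection{Consequences and examples}
The next statement is immediate from Theorems~\ref{thm:W} and~\ref{thm:I}. It solves Problem~6.8 of~\cite{GLS21} and gives the relation sought in Problem~6.9 there.

\begin{cor}\label{cor:problems}
Both $\ch(I_m)$ and $\ch(W(I_m))$ are invariant under independent scalings of $x$ and $\xi$. For every $c\in\C$, the ideal of the system for ${}_0F_1$ and its Weyl closure have the characteristic varieties $\bigcup_J\widetilde C_J$ and $\bigcup_JC_J$, respectively.
\end{cor}

\begin{example}
Let $m=3$ and $b=1$. Then $\ch(I_3)$ always has $15$ components. The same holds for $\ch(W(I_3))$, unless $a$ and $c-a$ lie in $\frac12-\N$. In that case, for instance for $(a,c)=(\frac12,1)$, the three components $V(x_i-x_j,\,\xi_i+\xi_j,\,x_k)$ with $\{i,j,k\}=[3]$ disappear. The singular locus does not detect this.
\end{example}

\begin{example}
Let $m=4$. For all parameters, $\ch(W(I_4))$ has $52$ components. The variety $\ch(I_4)$ has $51$, one of them of dimension five. This confirms what the calculation over a finite field in \cite[Example~6.6]{GLS21} suggested.
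\end{example}

\subsection{Outlook}
Our results describe the characteristic varieties as sets. They do not give the multiplicities of the components. Nor do they give generators of $W(I_m)$, which are asked for in \cite[Problem~6.7]{GLS21}.

\appendix
\section{The Weyl closure for special parameters}\label{sec:app}
In this appendix, we assume $\rho\in\N_{>0}$ and treat the partitions with $|J_0|=1$. The model $g_i^\circ$ then has only polynomial solutions, so we have to look beyond the leading terms.

Let $J$ be a partition, and choose linear coordinates $(y_1,\dots,y_d,z)$ with $Z_J=\{y=0\}$. Put $t_i=y_i/y_{i+1}$ for $i<d$ and $t_d=y_d$. Let $z$ be near a general point of $Z_J$. For small $t$, each linear factor of $\delta$ is a monomial in $t$ times a unit. By Lemma~\ref{lem:regular}, every solution on the region $0<|t_i|\ll1$ is therefore a finite sum of terms $t^\lambda(\log t)^\beta A(t,z)$ with $A$ holomorphic. We write it as
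\begin{equation}\label{eq:nilsson}
f=\sum_{\alpha\in\C^d}y^\alpha f_\alpha(z,\log y),
\end{equation}
where $f_\alpha$ is polynomial in $\log y_1,\dots,\log y_d$. If $w_1>\dots>w_d>0$, only finitely many of the exponents that occur have \emph{weight} $\operatorname{Re}(w\cdot\alpha)$ below a given bound. We call a monomial $y^\alpha(\log y)^\beta$ \emph{essential} if, for every $i$, we have $\alpha_i\notin\N$ or $\beta_i>0$.

\begin{lemma}\label{lem:essential}
If an essential monomial occurs in the expansion~\eqref{eq:nilsson} of some solution $f$, then $C_J\subseteq\ch(W(I_m))$.
\end{lemma}
\begin{proof}
Suppose that $P\in W(I_m)$ has order $N$ and that $\sigma(P)$ does not vanish identically on $C_J$. Write $P=\sum p_{\mu\nu}(z,\di_z)y^\mu\di_y^\nu$. The maximum of $|\nu|-|\mu|$ is $N$, and it is attained only by terms with $\mu=0$ and $p_{0\nu}\in\C[z]$. Choose $w_1>\dots>w_d$ close to $1$ and linearly independent over $\Q$. Then a single term $p_{0\nu}(z)\di_y^\nu$ maximizes $w\cdot(\nu-\mu)$.

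The span of the inessential monomials is stable under all $y_i$ and $\di_{y_i}$. The quotient by it is the tensor product of the spaces $\big(\bigoplus_\lambda y_i^\lambda\C[\log y_i]\big)/\C[y_i]$. Each $\di_{y_i}$ is injective on this quotient, because the primitives of a polynomial are polynomials. Let $\alpha$ be an exponent of minimal weight among the essential monomials of $f$. Modulo inessential monomials, the part of $Pf$ with exponent $\alpha-\nu$ is $p_{0\nu}\di_y^\nu(y^\alpha f_\alpha)\neq0$. This contradicts $Pf=0$.
\end{proof}

In the next two lemmas, we use~\eqref{eq:nilsson} with $d=1$. An operator is called \emph{tangential} if it is a polynomial in $y\di_y$ and $\di_z$ with holomorphic coefficients. Such an operator neither lowers the exponent of $y$ nor raises the degree in $L=\log y$. The operator $y\di_y$ acts on $f_\alpha$ as $\alpha+\di_L$.

\begin{lemma}\label{lem:zero}
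Near a general point of $\{x_m=0\}$, every solution has the form $A+A'\log x_m$ with $A,A'$ holomorphic. We have $A'=0$ for all solutions if and only if $m=1$ and $\prod_{j=0}^{\rho-1}(a+jb)=0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:theta}, $x_mg_m=\theta_m(\theta_m-\rho)+x_mV$ with $V$ tangential. This expresses $(\alpha+\di_L)(\alpha-\rho+\di_L)f_\alpha$ through $f_{\alpha-1},f_{\alpha-2},\dots$. The operator acting on $f_\alpha$ preserves the degree in $L$, except for $\alpha\in\{0,\rho\}$, where it lowers the degree by one. By induction, only exponents $\alpha\in\N$ occur, and $\deg_Lf_\alpha\leq1$.

For $m\geq2$, the limit system at $p=0$ has the solution $\psi_\rho$. By Lemma~\ref{lem:period}, Lemma~\ref{lem:rescale}(3), and symmetry, the monodromy around $\{x_m=0\}$ is nontrivial. For $m=1$, the power series solutions are given by the recursion $j(j-\rho)f_j=(a+(j-1)b)f_{j-1}$. They form a two-dimensional space exactly when the stated product vanishes.
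\end{proof}

\begin{lemma}\label{lem:fusion}
Let $m\geq3$, and write $x_1=u+y$ and $x_2=u-y$. Near a general point of $H=\{y=0\}$, every solution has the form $f=A+A'\log y$ with $A,A'$ holomorphic, and
\[
A'|_{y=0}=E\cdot F(x_3,\dots,x_m),\qquad E\coloneqq\exp(bu)\,u^{\rho-1/2}\prod_{j\geq3}(x_j-u)^{-1/2}.
\]
The map $f\mapsto F$ has kernel $\ker(T_H-1)$. Its image is the whole solution space of the system~\eqref{eq:g} in $m-2$ variables with parameters $(a-\frac b2,b,c-1)$, which has the same value of $\rho$.
\end{lemma}
\begin{proof}
Put $r_j=(x_j-u)^{-1}$ for $j\geq3$, and
\[
\gamma\coloneqq\di_u\log E=b+\frac{m/2-c}u+\frac12\sum_{j\geq3}r_j.
\]
Using~\eqref{eq:partial} and $\di_{1},\di_2=\frac12(\di_u\pm\di_y)$, we find
\begin{align}
2y^2\big(x_1^{-1}g_1+x_2^{-1}g_2\big)&=(y\di_y)^2+y^2V,\label{eq:sum}\\
x_1^{-1}g_1-x_2^{-1}g_2&=(\di_u-\gamma)\di_y+V',\label{eq:diff}
\end{align}
with $V,V'$ tangential. As in the previous proof, \eqref{eq:sum} shows that only exponents $\alpha\in\N$ occur, that $\deg_Lf_\alpha\leq1$, and that $f_0=0$ implies $f=0$. Now $A'=(T_H-1)f/2\pi\sqrt{-1}$ is itself a solution. So $A_0'\coloneqq A'|_{y=0}$ vanishes only if $A'=0$, which identifies the kernel.

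Apply~\eqref{eq:diff} to $f$ and take the coefficient of $y^{-1}$. This gives $(\di_u-\gamma)A_0'=0$, so $F=A'_0/E$ does not depend on $u$. For $j\geq3$, we restrict $g_jA'=0$ to $H$ and see that $A'_0$ is killed by
\[
x_j\di_j^2+(c-bx_j)\di_j+\frac12\sum_{l\geq3,\,l\neq j}\frac{x_l}{x_j-x_l}(\di_j-\di_l)+ur_j\Big(\di_j-\frac12\di_u\Big)-a.
\]
To obtain the equation for $F$, we replace each $\di_l$ by $\di_l-r_l/2$ and $\di_u$ by $\gamma$. Then $c$ becomes $c-x_jr_j+ur_j=c-1$ in the coefficient of $\di_j$. The term of order zero is
\[
-a+\frac34x_jr_j^2-\frac12(c-bx_j)r_j+\frac14r_j\sum_{l\geq3,\,l\neq j}x_lr_l-\frac12ur_j(r_j+\gamma).
\]
Substituting $x_lr_l=1+ur_l$ for all $l\geq3$ reduces it to $-a+b/2$. So $F$ solves the stated system, which has rank $2^{m-2}$.

Finally, the limit system at a general point of $H$ has the solutions $\log(x_1-x_2)\prod_{j\in S}x_j$ for $S\subseteq\{3,\dots,m\}$. By Lemma~\ref{lem:rescale}(3), $T_H-1$ has rank at least $2^{m-2}$. This proves surjectivity.
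\end{proof}

\begin{prop}\label{prop:special}
Let $\rho\in\N_{>0}$ and $|J_0|=1$. Then $C_J\not\subseteq\ch(W(I_m))$ if and only if $J$ is a matching and the parameters are exceptional.
\end{prop}
\begin{proof}
Let $J_0=\{m\}$. We choose disjoint pairs of indices inside the blocks. A block of size two is taken as a pair. In a block of size at least three, we pair all but one or two of the indices. Label the pairs $\{2s-1,2s\}$ for $s=1,\dots,r$, and write
\[
x_{2s-1}=u_s+y_s,\qquad x_{2s}=u_s-y_s,\qquad y_{r+1}=x_m.
\]
The number $n=m-2r$ of unpaired indices equals one exactly when $J$ is a matching.

Near a general point $q$ of the flat $\{y_1=\dots=y_{r+1}=0\}$, the arrangement is $\{y_1\cdots y_{r+1}=0\}$. The local monodromies $T_s$ commute, and $(T_s-1)^2=0$ by Lemmas~\ref{lem:zero} and~\ref{lem:fusion}. So every solution has the form
\begin{equation}\label{eq:nc}
f=\sum_{\Sigma\subseteq[r+1]}A_\Sigma\prod_{s\in\Sigma}\log y_s
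\end{equation}
with single-valued $A_\Sigma$. By the same lemmas, the $A_\Sigma$ are holomorphic outside a set of codimension two, and hence at $q$.

We apply Lemma~\ref{lem:fusion} successively to the $r$ pairs. The coefficient of $\log y_1\cdots\log y_r$ in $f$, restricted to $y_1=\dots=y_r=0$, is $E_r\cdot F(x_{2r+1},\dots,x_m)$, where
\[
E_r=\prod_{s=1}^r\Big(\exp(bu_s)\,u_s^{\rho-1/2}\prod_{j>2r}(x_j-u_s)^{-1/2}\Big)\prod_{s<s'}(u_{s'}-u_s)^{-1}.
\]
Here $F=A+A'\log x_m$ ranges over all solutions of the system in $n$ variables with parameters $(a-\frac{rb}2,b,c-r)$. By Lemma~\ref{lem:zero}, we have $A'=0$ for all $f$ if and only if $J$ is a matching and the parameters are exceptional.

\emph{Case 1: $A'=0$ for all $f$.} Then $q$ is a general point of $Z_J$. The $s$-th application of Lemma~\ref{lem:fusion} has kernel $\ker(T_s-1)$ and commutes with $T_{s+1},\dots,T_{r+1}$. Descending from $s=r$ to $s=1$, we obtain $\prod_{s=1}^{r+1}(T_s-1)=0$. Thus $A_{[r+1]}=0$ in~\eqref{eq:nc} for every solution. By~\eqref{eq:embed}, evaluation on a basis of solutions embeds $(D_m/W(I_m))^{\rm an}$, near $q$, into a direct sum of copies of
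\[
\sum_{\Sigma\subsetneq[r+1]}\mathcal D^{\rm an}\cdot\prod_{s\in\Sigma}\log y_s.
\]
Each of these generators is killed by some $\di_{y_s}$. So the symbol of $\di_{y_1}\cdots\di_{y_{r+1}}$ vanishes on $\ch(W(I_m))$ near $q$. It does not vanish identically on $C_J$ there.

\emph{Case 2: $A'\neq0$ for some $f$.} In each block of size at least two, we fix one pair and denote its midpoint by $u$. We complete $y_1,\dots,y_{r+1}$ to equations $y_1,\dots,y_d$ of $Z_J$ as follows. First come all differences $x_j-u$, where $j$ is an unpaired index in the block of $u$. Then come all differences $u_s-u$, where $u_s$ is another midpoint in that block. As coordinates $z$, we take the fixed midpoints and the variables of the singleton blocks $J_\ell$, $\ell\geq1$.

In the expansion~\eqref{eq:nilsson} of $f$, the coefficient of $y_1^0\cdots y_r^0\log y_1\cdots\log y_{r+1}$ is the expansion of $E_rA'$. Each block contains at most two unpaired indices, so~\eqref{eq:nc} also applies to $F$. Hence $A'$ is a polynomial in logarithms of differences of unpaired variables, with holomorphic coefficients. Its expansion has integer exponents and does not involve the coordinates $u_s-u$.

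Choose $w_1>\dots>w_d>0$ linearly independent over $\Q$. By our ordering of the coordinates, the term of lowest weight of $E_r$ has exponent $-\frac12$ in each $x_j-u$ and a negative exponent in each $u_s-u$. The term of lowest weight of $E_rA'$ is the product of those of the two factors. Its exponent lies in $\frac12+\Z$ for each $x_j-u$, and it is negative for each $u_s-u$. Together with the factor $\log y_1\cdots\log y_{r+1}$, it yields an essential monomial of $f$. Lemma~\ref{lem:essential} now gives $C_J\subseteq\ch(W(I_m))$.
\end{proof}

\end{document}
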